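\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Time-dependent perfect fluid spheres with junction conditions: the general solution and its closure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The spherically symmetric Einstein equations are studied inside a body matched to the Schwarzschild vacuum. The general solution near the boundary is obtained from two generating functions. In terms of these the junction conditions and the isotropy equation are solved identically, and sign conditions ensure the energy conditions. The main theorem then determines which anisotropic bodies can be reproduced, with arbitrarily small error, by a perfect fluid with $\mu+p>0$. Apart from the null energy condition, the criterion is $\frac12(p_\parallel-\mu)\le p_\perp\le p_\parallel$. If it holds, exact perfect fluid balls with a regular centre and exactly the same boundary and exterior approximate the metric together with its first derivatives. If it fails, even uniform approximation in null coordinates is impossible. Sharp versions are proved for the weak, dominant and strong energy conditions.
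\end{abstract}

\section{Introduction}

A simple underdetermined equation illustrates the questions to be asked. Let two functions on an interval satisfy
\[
[f'(x)]^2+[g'(x)]^2=1 .
\]
\emph{(i)} One solution is $f=x$, $g=0$. \emph{(ii)} All solutions follow from $f'=\cos\chi$, $g'=\sin\chi$, with an arbitrary generating function $\chi(x)$. \emph{(iii)} If $f$ and $g$ are themselves the quantities of interest, (ii) does not tell us how freely they may be chosen. The answer is that a smooth pair is a uniform limit of solutions exactly when $f'^2+g'^2\le1$. The deficit is made up by rapid oscillation of $\chi$. We shall settle the analogues of (ii) and (iii) for the pressure isotropy equation of a time-dependent sphere.

Das, DeBenedictis and Tariq \cite{DDT}, building on Synge \cite{Synge}, gave the general anisotropic interior solution in curvature coordinates and solved the junction conditions for it. In their solution, the absence of horizons and the reality of the eigenvalues of $T^i_{\;j}$ remain as inequalities on the free functions. For a perfect fluid the free functions must also satisfy a nonlinear isotropy equation, which \cite{DDT} displays and leaves unsolved. Generating algorithms are known for static perfect fluids \cite{static}, for static anisotropic fluids \cite{HOD} and for shear-free spheres \cite{Ivanov}. For prescribed equations of state there are local existence theorems near the boundary \cite{KE,BM}. These results do not say which anisotropic geometries are within reach of a perfect fluid.

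The closest algebraic result is Letelier's observation \cite{Letelier} that two perfect fluids in relative motion form an anisotropic fluid. The closest analytic results concern Burnett's problem \cite{Burnett} of finding the high-frequency limits of \emph{vacuum} metrics \cite{HL,LR,Touati}. There the effective matter arises from oscillations in the first derivatives of the metric. Here those derivatives converge, and the effective anisotropy is a Reynolds stress. The idea of producing a prescribed stress by oscillations is taken from Nash \cite{Nash} and from De Lellis and Sz\'ekelyhidi \cite{DS}.

Section 2 records the field equations. Section 3 treats the junction conditions and constructs a core which fits inside any sufficiently small comoving sphere. In section 4 the general solution is obtained and the energy conditions are discussed. Section 5 contains two lemmas on hyperbolic systems. The main theorem is stated and proved in section 6, and examples follow it.

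\section{The spherically symmetric field equations}

We set $G=c=1$, and ``smooth'' means $C^\infty$. The metric is written as
\begin{equation}
ds^2=-e^{2\sigma(u,v)}\,du\,dv+r^2(u,v)\,d\Omega^2 .
\end{equation}
With $p_\perp:=T^\theta_{\;\theta}$, the stress-energy tensor is described by
\begin{equation}
X:=r^2T_{uu},\quad Y:=r^2T_{vv},\quad w:=2e^{-2\sigma}T_{uv},\quad q:=p_\perp+w .
\end{equation}
We put $K:=\frac12r^2e^{2\sigma}$. Einstein's equations and the conservation laws then read (see, e.g., \cite{DR})
\begin{subequations}\label{sys}
\begin{align}
r_{uv}&=-\frac{e^{2\sigma}}{4r}-\frac{r_ur_v}{r}+2\pi re^{2\sigma}w,\label{E1}\\
\sigma_{uv}&=\frac{e^{2\sigma}}{4r^2}+\frac{r_ur_v}{r^2}-2\pi e^{2\sigma}q,\label{E2}\\
X_v&=-K\left(w_u+2q\,r_u/r\right),\label{E3}\\
Y_u&=-K\left(w_v+2q\,r_v/r\right),\label{E4}
\end{align}
\end{subequations}
together with
\begin{equation}\label{con}
(e^{-2\sigma}r_u)_u=-4\pi e^{-2\sigma}X/r,\qquad (e^{-2\sigma}r_v)_v=-4\pi e^{-2\sigma}Y/r .
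\end{equation}

Wherever $X,Y\ge0$ we define
\begin{equation}
s:=\sqrt{XY}/K .
\end{equation}
The radial block of $T^i_{\;j}$ then has the real eigenvalues $-\mu$ and $p_\parallel$, and
\begin{equation}\label{eig}
\mu=s+w,\qquad p_\parallel=s-w,\qquad p_\perp=q-w .
\end{equation}
If $X,Y>0$, the time-like eigenvector is parallel to $\sqrt Y\,\partial_u+\sqrt X\,\partial_v$. Its integral curves will be called \emph{flow lines}. The matter is a perfect fluid with $\mu+p>0$ precisely when $X,Y>0$ and the \emph{isotropy equation} $q=s$ holds. As in \cite{DDT}, no equation of state is imposed.

\section{The mass function and the junction conditions}

\subsection{The outer boundary}

The mass function is defined by $1-2M/r=-4e^{-2\sigma}r_ur_v$. Consider a radial time-like curve with proper time $\tau$, unit tangent $e$ and outward unit normal $n$. Let $b(\tau)$ be the value of $r$ on it, let $\Gamma:=n(r)$, and let $\nabla_ee=a\,n$. Expressing (\ref{E1}) and (\ref{con}) in the frame $(e,n)$ gives
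\begin{equation}\label{curve}
\begin{gathered}
\Gamma^2-\dot b^2=1-2M/b,\\
\ddot b=a\Gamma-M/b^2-4\pi b\,T(n,n),\qquad \dot\Gamma=a\dot b-4\pi b\,T(e,n).
\end{gathered}
\end{equation}
The Israel--Sen--Lanczos--Darmois (ISLD) conditions require both fundamental forms to be continuous. This means that $b$, $\Gamma$ and $a$ agree on the two sides as functions of $\tau$. By (\ref{curve}), $M$, $T(n,n)$ and $T(e,n)$ then agree as well. Thus the ISLD conditions imply those of Synge.

Let the boundary $\Sigma$ be any smooth radial time-like curve in the extended Schwarzschild space-time of mass $m$, with radius $B(\tau)$. We label an interior event by two proper times on $\Sigma$: the time $v$ at which the ingoing ray through the event leaves $\Sigma$, and the time $u$ at which the outgoing ray reaches $\Sigma$. Put $t:=\frac12(u+v)$ and $x:=\frac12(u-v)$. We work in the triangle
\[
\mathcal T:=\{\tau_1\le v\le u\le\tau_2\},
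\]
whose side $x=0$ is $\Sigma$. On that side $\sigma=0$, $e=\partial_u+\partial_v$ and $n=\partial_v-\partial_u$. The ISLD conditions become
\begin{equation}\label{data}
\sigma=0,\quad \sigma_v=-\sigma_u=\tfrac12a,\quad r=B,\quad r_u=\tfrac12(\dot B-\Gamma),\quad r_v=\tfrac12(\dot B+\Gamma),
\end{equation}
where $a$ and $\Gamma$ are computed in the exterior. Synge's conditions $T(n,n)=T(e,n)=0$ become
\begin{equation}\label{data2}
X=Y=Kw\quad\text{on }\Sigma .
\end{equation}

\subsection{A regular core}

The next lemma uses the known conformally flat spheres of uniform density \cite{TW}, parametrized by their boundary values.

\begin{lemma}\label{core}
Let $b,\Gamma,a,M$ and the pressure $p$ be given along a flow line of a perfect fluid solution. For $0\le\xi\le1$ put
\[
\Theta:=(1+\Gamma)+(1-\Gamma)\xi^2,\qquad S:=\frac{2b}{\Theta},\qquad N:=1-\frac{ab(1-\xi^2)}{\Theta}.
\]
If $\Gamma>0$ and $N>0$, then $ds^2=-N^2d\tau^2+S^2(d\xi^2+\xi^2d\Omega^2)$ is a smooth perfect fluid solution with a regular centre. It satisfies the ISLD conditions with the given solution at $\xi=1$, and its density and pressure are
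\begin{equation}\label{coremp}
\mu_c=\frac{3M}{4\pi b^3},\qquad p_c=-\mu_c+\frac{\mu_c+p}{N}.
\end{equation}
\end{lemma}

\begin{proof}
On a flow line $T(e,n)=0$, so $\dot\Gamma=a\dot b$ and hence $\dot S/S=N\dot b/b$. The slices $\tau=\mathrm{const}$ are therefore umbilic, with the uniform expansion rate $\dot b/b$. They have constant curvature $(1-\Gamma^2)/b^2$. The constraint equations give zero energy flux and $8\pi\mu_c=3(1-\Gamma^2+\dot b^2)/b^2=6M/b^3$.

For such a slicing the trace-free stress is proportional to the trace-free Hessian of $N$. In Cartesian coordinates $\xi^i$, this Hessian is the trace-free part of $S\,\partial_i\partial_j(N/S)-NS\,\partial_i\partial_j(1/S)$. It vanishes because $N/S$ and $1/S$ are affine in $\xi^2$. So the matter is a perfect fluid.

At $\xi=1$ we find $N=1$, $S=b$, $(S\xi)_\xi/S=\Gamma$ and $N_\xi/(NS)=a$. These are the ISLD conditions, and they imply $p_c=p$ there. Euler's equation gives $[(\mu_c+p_c)N]_\xi=0$, which completes (\ref{coremp}).
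\end{proof}

\section{The general solution and the energy conditions}

The scheme of solution is the following:
\begin{itemize}
\item Prescribe the boundary $\Sigma$ and the function $w=\frac12(\mu-p_\parallel)$.
\item Prescribe a function $\lambda$ and set $q=\lambda s$.
\item Integrate (\ref{sys}) \emph{inward} from the data (\ref{data}), (\ref{data2}).
\end{itemize}
For $U:=(\sigma,r,\sigma_u,\sigma_v,r_u,r_v,X,Y)$, the equations (\ref{sys}) form a semilinear system
\begin{equation}\label{first}
L_iU^i=F^i(z,U),\qquad z=(u,v),\qquad L_i\in\{\partial_u,\partial_v\}.
\end{equation}
Here $\sigma$ and $r$ are transported by $\partial_u$, and each of (\ref{E1}), (\ref{E2}) is used twice. The method is standard. For $\lambda=1$ and constant $w$, the matter is the hard phase of Christodoulou's two-phase model \cite{Chr}.

\begin{theorem}\label{gen}
Let $\Sigma$ be as above, and let $w,\lambda$ be smooth functions on $\mathcal T$ with $w>0$ on $\Sigma$. For some $x_0>0$ there is a unique smooth solution of Einstein's equations on $\mathcal T\cap\{x\le x_0\}$ which has $X,Y>0$, has these generating functions, and satisfies both junction conditions on $\Sigma$. It continues inward as long as $U$ remains in a compact subset of $\{r,X,Y>0\}$. Every smooth interior solution with $X,Y>0$ and a time-like ISLD boundary arises in this way. Moreover:
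\begin{enumerate}
\item[(i)] the matter is a perfect fluid if and only if $\lambda\equiv1$;
\item[(ii)] the null energy condition holds if and only if $\lambda\ge-1$;
\item[(iii)] the weak energy condition holds if $\lambda\ge-1$ and $w\ge0$, and the dominant one holds if also $\lambda\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Integrate each equation of (\ref{first}) along the null segment joining $z$ to $\Sigma$. The right side is smooth on $\{r,X,Y>0\}$. Picard iteration therefore gives existence, uniqueness, smoothness and the continuation statement. The difference between $\partial_v\sigma$ and the unknown $\sigma_v$ is annihilated by $\partial_u$, and it vanishes on $\Sigma$ by (\ref{data}). The same is true for $r$. Hence (\ref{sys}) holds.

It remains to verify (\ref{con}). Let $8\pi T'$ be the Einstein tensor of the metric just constructed. By (\ref{E1}) and (\ref{E2}), $w'=w$ and $q'=q$. By the Bianchi identities, $X'$ and $Y'$ satisfy (\ref{E3}) and (\ref{E4}). The metric obeys (\ref{data}), so $T'$ obeys (\ref{data2}). Thus $X'-X$ and $Y'-Y$ are constant along null lines and vanish on $\Sigma$. This proves $T'=T$.

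Conversely, any solution with $X,Y>0$ defines $w$ and $\lambda=q/s$, and satisfies (\ref{sys}), (\ref{data}) and (\ref{data2}). Statements (i)--(iii) follow from (\ref{eig}), which gives $\mu+p_\parallel=2s$, $\mu-p_\parallel=2w$, $\mu+p_\perp=(1+\lambda)s$ and $\mu-p_\perp=2w+(1-\lambda)s$.
\end{proof}

The eigenvalues are real automatically, and the sign of $r-2M$ plays no role. The price, compared with \cite{DDT}, is a convergent iteration in place of quadratures. The verification of (\ref{con}) applies equally when $q$ is prescribed instead of $\lambda$, with no sign condition on $X$ and $Y$.

For a perfect fluid $\mu=q+w$ and $p=q-w$. Each of the usual energy conditions then consists of $q\ge0$ and one linear inequality
\begin{equation}\label{EC}
\alpha q+\beta w\ge0 .
\end{equation}
The coefficients are listed below, together with the meaning of (\ref{EC}) for anisotropic matter.
\begin{center}
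\begin{tabular}{llll}
condition & $(\alpha,\beta)$ & perfect fluid & (\ref{EC}) in general\\ \hline
weak & $(1,1)$ & $\mu\ge0$ & $\mu-p_\parallel+p_\perp\ge0$\\
dominant & $(0,1)$ & $\mu-p\ge0$ & $\mu-p_\parallel\ge0$\\
strong & $(2,-1)$ & $\mu+3p\ge0$ & $\mu-p_\parallel+4p_\perp\ge0$
\end{tabular}
\end{center}
In every case $\alpha\ge0$ and $\frac23\alpha+\beta>0$.

\section{Stability and averaging}

Let $\gamma$ be a time-like curve $x=c(t)$, with $c>0$ and $|c'|<1$, and put $D_\gamma:=\mathcal T\cap\{x\le c(t)\}$. With each of its points, $D_\gamma$ contains the two null segments joining that point to $\Sigma$. In the coordinates $t$ and $\rho:=x/c(t)$ we have $\partial_u\rho>0>\partial_v\rho$ for $\rho\le1+d$, if $d>0$ is small. On $\mathcal T\cap\{\rho\le1+d\}$, a system (\ref{first}) therefore takes the form
\begin{equation}\label{side}
\partial_\rho U^i+c_i(t,\rho)\,\partial_tU^i=\widetilde F^i(t,\rho,U).
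\end{equation}
The next two lemmas concern such a domain. Right sides need only be defined for $U$ within a fixed distance of the reference solution. Both lemmas are of a standard type, and we include the proofs.

\begin{lemma}\label{stab}
Let $U$ solve (\ref{side}). Suppose that $\widetilde F$ and $\widetilde F_n$ are smooth in $(t,U)$ and piecewise smooth in $\rho$. Suppose that, for every derivative $\mathcal D$ in $(t,U)$ of order $\ge0$, $\mathcal D\widetilde F_n$ is bounded uniformly in $n$ and
\[
\int\sup_{t,U}|\mathcal D(\widetilde F_n-\widetilde F)|\,d\rho\to0 .
\]
Let the smooth data on $\Sigma$ converge in $C^\infty$. Then, for large $n$, the solutions $U_n$ exist on the whole domain, and $U_n\to U$ uniformly with all $t$-derivatives. The convergence is $C^\infty$ wherever $\widetilde F_n\to\widetilde F$ in $C^\infty$.
\end{lemma}

\begin{proof}
Put $E_n(\rho):=\sup_t|U_n-U|$. Integration along characteristics gives $E_n(\rho)\le o(1)+C\int_0^\rho E_n$ as long as $U_n$ stays near $U$. Gronwall's inequality and continuation give existence and uniform convergence. After $j$ differentiations in $t$, (\ref{side}) is a linear system for $\partial_t^jU_n$ whose coefficients and sources involve only lower derivatives. The same estimate then applies by induction on $j$. Derivatives in $\rho$ are read off from (\ref{side}).
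\end{proof}

Below, $\av{\cdot}$ denotes the mean over a $2\pi$-periodic variable $\vartheta$.

\begin{lemma}\label{aver}
Fix $\kappa>0$ and put $\varphi:=u+\kappa v$. Let $F(\vartheta,z,U)$ be smooth and periodic in $\vartheta$, and independent of $\vartheta$ for $z$ outside a compact set $\mathcal S$ disjoint from $\Sigma$. Let $V$ be a smooth solution of $L_iV^i=\av{F^i}(z,V)$. For small $\nu>0$, the system
\[
L_iU^i=F^i(\varphi/\nu,z,U)
\]
has a smooth solution on the whole domain with the same data as $V$. As $\nu\to0$, $U\to V$ uniformly, and in $C^\infty$ on compact sets disjoint from $\mathcal S$.
\end{lemma}

\begin{proof}
We construct $U^{(J)}:=\sum_{k=0}^J\nu^kU_k(\varphi/\nu,z)$, with $U_0=V$ and each $U_k$ periodic in its first argument. Let $F_k$ be the coefficient of $\nu^k$ in $F(\vartheta,z,\sum\nu^jU_j)$. The equation at order $\nu^k$ is
\begin{equation}\label{wkb}
(L_i\varphi)\,\partial_\vartheta U^i_{k+1}=F^i_k-L_iU^i_k ,
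\end{equation}
where $L_i$ acts at fixed $\vartheta$. Since $L_i\varphi\in\{1,\kappa\}$ is not zero, (\ref{wkb}) determines $U_{k+1}-\av{U_{k+1}}$ provided that $L_i\av{U_k^i}=\av{F_k^i}$.

For $k=0$ this proviso is the equation of $V$. For $k\ge1$, $F_k$ equals $\partial_UF(\vartheta,z,V)\,U_k$ plus terms in $U_0,\dots,U_{k-1}$. The proviso is then a linear system for $\av{U_k}$, which we solve on the whole domain with zero data. By induction, every $U_k$ is independent of $\vartheta$ outside $\mathcal S$. Hence $U^{(J)}$ has the correct data. Its residual $R$ satisfies $|(\nu\partial_z)^jR|\le C_j\nu^J$.

The error $E:=U-U^{(J)}$ has zero data and solves $L_iE^i=G^i(z,E)E-R^i$, where every $(\nu\partial_z)^j\partial_E^lG$ is bounded uniformly in $\nu$. Gronwall's inequality gives existence and $|E|\le C\nu^J$. The operator $\nu(\partial_u+\partial_v)$ commutes with the $L_i$ and is tangent to $\Sigma$. Applying it repeatedly, and taking the remaining derivatives from the equation, we obtain $|(\nu\partial_z)^jE|\le C_j\nu^J$. Since $J$ is arbitrary, the lemma follows.
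\end{proof}

\section{Anisotropic bodies as limits of perfect fluids}

By a \emph{regular body} we mean a smooth spherically symmetric interior solution with a regular centre, matched to the Schwarzschild vacuum along a time-like $\Sigma$ by the ISLD conditions. We consider it on the compact part $D$ of $\mathcal T$ lying between $\Sigma$ and the centre, and we assume it is defined slightly beyond $D$ in time. The interval $[\tau_1,\tau_2]$ may be arbitrarily long. We take it long enough for $D$ to contain a segment of the centre; for shorter intervals the core below is simply omitted. At the centre the pressures are equal by symmetry.

\begin{theorem}\label{main}
For a regular body with $\mu+p>0$ at its centre, the following are equivalent.
\begin{enumerate}
\item[(a)] At all points of $D$ with $r>0$, we have $X\ge0$, $Y\ge0$ and $0\le q\le s$. The last inequalities mean
\begin{equation}\label{hull}
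\tfrac12(p_\parallel-\mu)\le p_\perp\le p_\parallel .
\end{equation}
\item[(b)] In the interior of $D$, the pair $(\sigma,r)$ is a locally uniform limit of smooth perfect fluid solutions with $\mu+p\ge0$.
\item[(c)] For every $\varepsilon>0$ there is an exact perfect fluid ball with $\mu+p>0$ which has the same boundary $\Sigma$ and the same exterior, and satisfies both junction conditions on $\Sigma$. It consists of two smooth layers, joined along a flow line $\gamma$ by the ISLD conditions.
\begin{itemize}
\item The outer layer is defined on $D_\gamma\supset D\cap\{r\ge\varepsilon\}$. There $\sigma$, $r$ and their first derivatives differ from the given ones by less than $\varepsilon$, and $p>p_\perp-\varepsilon$.
\item The inner layer is a regular core of radius less than $\varepsilon$. Its density and pressure differ by less than $\varepsilon$ from the given $\mu$ and $p_\parallel$ on $\gamma$.
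\end{itemize}
\end{enumerate}
Suppose that (a) holds. Select any of the weak, dominant and strong energy conditions which hold strictly at the centre. The perfect fluids in (b) or (c) can be chosen to satisfy the selected conditions if and only if the corresponding inequalities (\ref{EC}) hold on $D$.
\end{theorem}

Clearly (c) implies (b). We prove the other two implications in turn, together with the statement on energy conditions.

\subsection{Necessity: (b) implies (a)}

Let $(\sigma_n,r_n)$ be the approximating solutions. They satisfy $X_n,Y_n\ge0$ and $K_nq_n=\sqrt{X_nY_n}$. By (\ref{con}), $e^{-2\sigma_n}\partial_ur_n$ is non-increasing in $u$. Hence, for $\ell>0$,
\[
\frac{r_n(u+\ell,v)-r_n(u,v)}{\int_u^{u+\ell}e^{2\sigma_n}du'}\le e^{-2\sigma_n}\partial_ur_n\le\frac{r_n(u,v)-r_n(u-\ell,v)}{\int_{u-\ell}^{u}e^{2\sigma_n}du'} .
\]
Both bounds converge locally uniformly, and their limits are $e^{-2\sigma}r_u+O(\ell)$. Therefore $\partial_ur_n\to r_u$ locally uniformly, and likewise $\partial_vr_n\to r_v$.

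Equations (\ref{con}), (\ref{E2}) and (\ref{E1}) now show that
\[
e^{-2\sigma_n}X_n/r_n,\qquad e^{-2\sigma_n}Y_n/r_n,\qquad e^{2\sigma_n}q_n,\qquad r_ne^{2\sigma_n}w_n
\]
converge as distributions to the corresponding quantities of the given body. The first three are non-negative. They therefore converge weakly as measures, and may be multiplied by locally uniformly convergent continuous factors. It follows that $X,Y,q\ge0$. It also follows that, for each constant $k>0$, the inequality $2K_nq_n\le kX_n+Y_n/k$ passes to the limit. Taking the infimum over $k$ gives $q\le s$.

Finally, $r_ne^{2\sigma_n}(\alpha q_n+\beta w_n)$ converges as a distribution to $re^{2\sigma}(\alpha q+\beta w)$. So (\ref{EC}) also passes to the limit. \hfill$\square$

\subsection{Sufficiency: (a) implies (c)}

Fix $\varepsilon>0$ and assume the selected inequalities (\ref{EC}). Each of steps 2--4 below changes $\sigma$, $r$ and their first derivatives by as little as we please, and none changes (\ref{data}).

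\medskip\noindent\emph{Step 1: reserving room for the core.} Along a flow line $\gamma$ of any of the solutions $U$ below, we can compute $b,\Gamma,a,M$ and $p:=s-w$. From these we form $N$, $\mu_c$ and $p_c$ as in Lemma \ref{core}. Call $\gamma$ \emph{admissible} if:
\begin{itemize}
\item $\Gamma>0$, $N>0$ and $b<\varepsilon$, and the given body has $r<\varepsilon$ between $\gamma$ and the centre;
\item $\mu_c+p_c>0$, and $(\mu_c,p_c)$ satisfies the selected energy conditions strictly;
\item $(\mu_c,p_c)$ is within $\varepsilon$ of the given $(\mu,p_\parallel)$ on $\gamma$.
\end{itemize}
These are strict inequalities on a compact set. They involve the solution only through $U$, $w$ and the first derivative of $U$ along $\gamma$. Hence nearby flow lines are again admissible, even after a $C^1$-small change of $U$ and $w$ near $\gamma$.

Since $\mu+p>0$ at the centre, the given body has a smooth velocity field near the centre, and the centre is one of its integral curves. As a flow line approaches the centre, $b\to0$, $\Gamma\to1$ and $a$ stays bounded. Moreover, $3M/(4\pi b^3)$ and $p_\parallel$ tend to the central density and pressure. All these limits are uniform, so $N\to1$ and there is an admissible flow line $\gamma_0$. We work on a domain $D_{\gamma'}$ which extends slightly beyond $\gamma_0$ and avoids the centre.

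\medskip\noindent\emph{Step 2: making the inequalities strict.} Put $h:=\eta e^{\Lambda x}$, with positive constants $\eta$ and $\Lambda$. Solve (\ref{sys}), (\ref{data}), (\ref{data2}) with the prescribed functions
\[
w_1:=w+h,\qquad q_1:=q+\tfrac23h .
\]
For fixed $\Lambda$, Lemma \ref{stab} shows that the solution $U_1$ exists for small $\eta$ and tends to the given solution $U$ in $C^\infty$ as $\eta\to0$.

Let $\widehat U$ be $U_1$ with $X_1,Y_1$ replaced by $\widehat X:=X_1-K_1h$ and $\widehat Y:=Y_1-K_1h$. Since $h_u+h_v=0$,
\[
\widehat X_v=-K_1\Big(w_u+2q\frac{\partial_ur_1}{r_1}\Big)-h\Big(\partial_vK_1+\frac43K_1\frac{\partial_ur_1}{r_1}\Big),
\]
and similarly for $\widehat Y_u$. Thus $\widehat U$ has the same data as $U$ and solves the same system, up to a source bounded by $Ch$. As long as $\widehat U$ lies in a fixed neighbourhood of $U$, the constant $C$ is independent of $\eta$ and $\Lambda$. Gronwall's inequality gives
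\[
|\widehat U-U|\le C'\int_0^xh\,dx'\le C'h/\Lambda .
\]
Choose $\Lambda$ large, and then $\eta$ small. We obtain $X_1/K_1\ge X/K+\frac34h$ and $Y_1/K_1\ge Y/K+\frac34h$. By the Cauchy--Schwarz inequality, $s_1\ge s+\frac34h$. Consequently
\[
X_1,Y_1>0,\qquad 0<\lambda_1:=q_1/s_1<1,\qquad \alpha q_1+\beta w_1>0 ,
\]
where the last inequality uses $\frac23\alpha+\beta>0$. For small $\eta$ we also have $h<\varepsilon$, and $U_1$ has an admissible flow line $\gamma_1$ near $\gamma_0$.

By compactness, and because $\alpha\ge0$, we can fix $\delta>0$ with the following property. Any perfect fluid whose functions $\tilde s>0$ and $\tilde w$ obey
\begin{equation}\label{margin}
\tilde s>q_1-3\delta,\qquad |\tilde w-w_1|<\delta
\end{equation}
satisfies the selected energy conditions and has pressure $\tilde s-\tilde w>p_\perp-\varepsilon$.

\medskip\noindent\emph{Step 3: removing the anisotropy near both junctions.} Use the coordinate $\rho$ of section 5, with $\rho=1$ on $\gamma_1$. Put $\lambda_*:=\lambda_1$ for $\rho\le1$ and $\lambda_*:=1$ for $\rho>1$. Let $U_*$ be the solution generated by $(w_1,\lambda_*)$. It equals $U_1$ for $\rho\le1$, and it continues to $\rho\le1+d$ by local existence for (\ref{side}). For small $d$, it is uniformly close to $U_1$ and satisfies $\lambda_*s_*>q_1-\frac12\delta$.

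The restriction of $U_*$ to $\rho\ge1$ is smooth and agrees with $U_1$ along $\gamma_1$. So $\gamma_1$ is an admissible flow line for it. Hence $U_*$ also has an admissible flow line lying in $1<\rho<1+d$.

Choose smooth functions $\zeta_n(\rho)$ with compact support in $(0,1)$, such that $0\le\zeta_n\le1$ and $\zeta_n\to1$ pointwise on $(0,1)$. By Lemma \ref{stab}, the solutions generated by $w_1$ and $1-\zeta_n^2(1-\lambda_1)$ converge to $U_*$ uniformly, and in $C^\infty$ for $\rho>1$. Fix a large $n$, and call the resulting objects $\zeta$, $\lambda_2$ and $U_2$. Since $\lambda_2\ge\lambda_*$, we have
\[
X_2,Y_2>0,\qquad 0<\lambda_2\le1,\qquad \lambda_2s_2>q_1-\delta ,
\]
and $U_2$ has an admissible flow line in $1<\rho<1+d$. The function
\[
A:=\sqrt{1-\lambda_2^2}=\zeta\sqrt{(1-\lambda_1)(1+\lambda_2)}
\]
is smooth and is supported in $0<\rho<1$.

\medskip\noindent\emph{Step 4: exchanging anisotropy for oscillation.} Let $f(\vartheta)\ge0$ be a smooth, non-constant periodic function with $\av f=1$, and set
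\[
\psi:=\frac{f-1}{\sqrt{\av{f^2}-1}},\qquad y(\vartheta,z):=\lambda_2+A\psi .
\]
Then $\av\psi=0$ and $\av{\psi^2}=1$, so that
\begin{equation}\label{mom}
\av y=\lambda_2,\qquad\av{y^2}=1 .
\end{equation}
If $f$ is a narrow spike, the lower bound $-(\av{f^2}-1)^{-1/2}$ of $\psi$ is as near zero as we wish. We fix $f$ so that $y>0$ and $y\,s_2>q_1-2\delta$. Define
\[
W(\vartheta,z):=\frac{X_2}{K_2}\,(1-y^2).
\]
This function has mean zero for every $z$, and it vanishes outside the support of $\zeta$.

Now consider the \emph{perfect fluid} system of Theorem \ref{gen}, with $\lambda\equiv1$ and generating function
\begin{equation}\label{genw}
\tilde w:=w_1+\kappa\,W\!\left(\frac{u+\kappa v}{\nu},z\right).
\end{equation}
Here $\kappa$ and $\nu$ are small positive constants. For the rest of this step, $\sigma,r,K,X,Y$ denote the unknowns of this system. The right sides of (\ref{E3}) and (\ref{E4}) contain terms of order $1/\nu$. These cancel exactly in the variables
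\[
\widehat X:=X+KW,\qquad\widehat Y:=Y+\kappa^2KW .
\]
Indeed, with $W_u,W_v$ denoting derivatives at fixed $\vartheta$,
\begin{equation}\label{osc}
\begin{aligned}
\widehat X_v&=-K(\partial_uw_1+2\tilde s\,r_u/r)+K_vW+K(W_v-\kappa W_u),\\
\widehat Y_u&=-K(\partial_vw_1+2\tilde s\,r_v/r)+\kappa^2K_uW-\kappa K(W_v-\kappa W_u),\\
\tilde s&=K^{-1}\sqrt{(\widehat X-KW)(\widehat Y-\kappa^2KW)} .
\end{aligned}
\end{equation}
The quantities $K_u=2K(\sigma_u+r_u/r)$ and $K_v=2K(\sigma_v+r_v/r)$ are functions of the unknowns. The system is completed by (\ref{E1}) and (\ref{E2}), with $\tilde w$ and $\tilde s$ in place of $w$ and $q$. It has the form required in Lemma \ref{aver}, with unknown $\widehat U=(\sigma,\dots,r_v,\widehat X,\widehat Y)$.

Since $W$, $W_u$ and $W_v$ have mean zero, the averaged system is (\ref{sys}) for $\widehat U$, with $w_1$ and $\av{\tilde s}$ in place of $w$ and $q$. At $\kappa=0$ and $\widehat U=U_2$ we have
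\begin{equation}\label{key}
\widehat X-KW=X_2y^2>0,\qquad \tilde s=y\,s_2,\qquad\av{\tilde s}=\lambda_2s_2 ,
\end{equation}
by (\ref{mom}). Therefore $U_2$ solves the averaged system exactly when $\kappa=0$. By (\ref{key}), the right sides are smooth for $(\kappa,\widehat U)$ near $(0,U_2)$.

Lemma \ref{stab} now shows that the averaged system has a solution $V_\kappa$ on the whole domain, and that $V_\kappa\to U_2$ in $C^\infty$ as $\kappa\to0$. Fix a small $\kappa>0$. By Lemma \ref{aver}, the oscillating system has an exact smooth solution for small $\nu$. It tends to $V_\kappa$ uniformly, and in $C^\infty$ for $\rho>1$.

For small $\kappa$, and then small $\nu$, the functions $X$, $Y$, $\tilde s$ and $\tilde w$ are uniformly close to $X_2y^2$, $Y_2$, $y\,s_2$ and $w_1$. Hence $X,Y>0$ and (\ref{margin}) holds. Since $W=0$ near $\Sigma$, the data satisfy (\ref{data}) and (\ref{data2}). By the proof of Theorem \ref{gen}, we have an exact perfect fluid solution of all the Einstein equations, satisfying both junction conditions on $\Sigma$.

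\medskip\noindent\emph{Step 5: closing the ball.} For $\rho>1$ this solution is $C^1$-close to $U_2$, and $\tilde w=w_1$ there. It therefore has an admissible flow line $\gamma$. We keep the solution on $D_\gamma$ and attach the core of Lemma \ref{core} along $\gamma$. Admissibility and (\ref{margin}) give the remaining assertions of (c) and the selected energy conditions. \hfill$\square$

\subsection{Consequences and examples}

The order of approximation in (c) cannot be raised. Convergence in $C^2$ would imply convergence of the Einstein tensor, and hence $q=s$ in the limit.

\begin{cor}
Let a regular body with $\mu+p>0$ at its centre consist of finitely many radially moving perfect fluids, interacting or not, each with $\mu_k+p_k\ge0$. Then it is a limit of balls of a single perfect fluid, in the sense of (c).
\end{cor}

\begin{proof}
The quantities $X$, $Y$ and $q$ are additive, and $Kq_k=\sqrt{X_kY_k}$ for each constituent. The Cauchy--Schwarz inequality gives $0\le Kq\le\sqrt{XY}$.
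\end{proof}

Next, consider the solutions which \cite[section 5]{DDT} describes by slack functions $E,P,Q,H$. For these, the radial block of $T_{ij}-p_\perp g_{ij}$ has the orthonormal components
\[
\begin{pmatrix}H^2&-HE\cos Q\\-HE\cos Q&P^2+E^2\cos^2Q\end{pmatrix}.
\]
This matrix is positive semidefinite, which is equivalent to $X,Y\ge0$ and $|q|\le s$. Also $2q=P^2+E^2\cos^2Q-H^2$. Within that family, condition (a) therefore reduces to the single inequality
\[
H^2\le P^2+E^2\cos^2Q .
\]
The solutions of Theorem \ref{gen} with $\lambda>1$ and $w\ge0$ obey the weak energy condition but lie outside that family.

For an explicit example, put $Z:=r^2/(3B^2)$, with $B$ constant and $0\le r\le B$, and take
\[
ds^2=-\tfrac12(1+Z)\,dT^2+\frac{dr^2}{1-Z}+r^2d\Omega^2 .
\]
This is one of the static stars of Bowers and Liang \cite{BL}. It has $m=B/6$ and
\[
\mu=\frac1{8\pi B^2},\qquad p_\parallel=\mu\,\frac{1-3Z}{3(1+Z)},\qquad\lambda=\frac1{1+Z}\in\left[\tfrac34,1\right].
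\]
It is anisotropic everywhere off the centre, and all three inequalities (\ref{EC}) hold strictly. Over any finite time it is therefore approximated by perfect fluid balls which obey the weak, dominant and strong energy conditions and whose surfaces are exactly at rest at $r=B$. By contrast, a body with $p_\perp>p_\parallel$ at even one event, such as an Einstein cluster, admits no such approximation.

\section{Concluding remarks}

The functions $w$ and $\lambda$ generate all interior solutions with $\mu+p_\parallel>0$ near a time-like junction, and $\lambda=1$ solves the isotropy equation. Theorem \ref{main} determines how much that equation restricts the geometry. Up to an arbitrarily small error in the metric and its first derivatives, the equation $p_\perp=p_\parallel$ amounts only to the inequalities (\ref{hull}). This remains true when a regular centre and the exact junction conditions are required, and the further restriction imposed by each energy condition is given by (\ref{EC}).

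The approximating fluids are not required to obey a common equation of state, and their density and velocity oscillate rapidly. Their density may also have a small jump at the surface of the core. Whether that jump can always be removed, and which limits survive when an equation of state is fixed, are not decided here.

\end{document}
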